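# Hypergraph Ramsey numbers at large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the Ramsey number of a locally tree-like hypergraph can be. Let $k\ge3$, $q\ge4$, $g\ge4$ and $n\ge\Delta^{g-2}$, with $\Delta$ large. The largest $q$-colour Ramsey number of an $n$-vertex $k$-uniform hypergraph of maximum degree at most $\Delta$ and girth at least $g$ is
$$n\cdot t_{k-1}\big(\Theta(\Delta/\log\Delta)\big),$$
where $t_{k-1}$ is the $(k-1)$-fold exponential and the constants do not depend on $g$. The lower bound also holds for $g=3$. This solves both problems posed by Basu, Dobak, Rödl and Sales. We also construct 3-uniform hypergraphs of arbitrarily large girth whose Ramsey numbers are single exponential for two and three colours, but double exponential for four.

## 1. Introduction

For a $k$-uniform hypergraph ($k$-graph) $H$, let $R(H;q)$ be the least $N$ such that every $q$-colouring of the $k$-subsets of an $N$-set contains a monochromatic copy of $H$. Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Logarithms are to base 2.

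A *cycle of length $j\ge2$* consists of distinct vertices $v_1,\dots,v_j$ and distinct edges $e_1,\dots,e_j$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $j$. The *girth* is the length of a shortest cycle. A *$(k,\ell)$-system* is a $k$-graph in which every $\ell$ vertices lie in at most one edge. The $(k,2)$-systems, also called *linear* $k$-graphs, are those of girth at least 3.

### Previous results

The classical bounds of Erdős, Hajnal and Rado [11, 12, 15] are
$$t_{k-2}(cn^2)\le R(K_n^{(k)};2)\le t_{k-1}(Cn),\qquad R(K_n^{(k)};4)=t_{k-1}(\Theta(n)).\tag{1}$$
Whether two colours already give the larger tower is a central open problem.

Every $n$-vertex $k$-graph of maximum degree $\Delta$ satisfies $R(H;q)\le n\,t_{k-1}(C\Delta)$. This is due to Conlon, Fox and Sudakov [7] for $k\ge4$ and to Draganić and Sudakov [9] for $k=3$. Bradač, Hunter and Sudakov [4] proved a matching lower bound for four colours. For two colours, Fan and Lin [13] obtained the lower bound $n\,t_{k-2}(c\Delta\log\log\Delta)$. The hypergraphs in both constructions have edges sharing $k-1$ vertices.

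Much less was known when such overlaps are forbidden. Basu, Dobak, Rödl and Sales [2] constructed $n$-vertex $(k,k-1)$-systems with $R(H;4)\ge t_{k-1}(n^{c_k})$ for some small $c_k>0$. They report that the case $k=3$ was found independently by Conlon, Fox and Sudakov. They posed two problems and a further question.

* For which $\ell$ do $(k,\ell)$-systems attain $t_{k-1}(n^c)$ with a bounded number of colours?
* Is there a fixed number of colours for which 3-graphs of every girth can have double exponential Ramsey number? They note that their method reaches girth 4, and they leave girth 5 open.
* Do $(k,k-1)$-systems satisfy a two-colour lower bound like that in (1)?

The different regime in which a 3-graph is fixed and $q\to\infty$ is treated in [3].

### New results

**Theorem 1.** For every $k\ge3$ there are $c>0$ and $\Delta_0$ with the following property. For all integers $g\ge3$, $\Delta\ge\Delta_0$ and $n\ge\Delta^{g-2}$, there is an $n$-vertex $k$-graph $H$ of girth at least $g$ and maximum degree at most $\Delta$ such that
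$$R(H;4)\ge n\,t_{k-1}(c\Delta/\log\Delta)\qquad\text{and}\qquad R(H;2)\ge n\,t_{k-2}(c\Delta).$$

Taking $\Delta=\lfloor n^{1/(g-2)}\rfloor$ solves both problems at once: four colours give the full tower height in every uniformity and at every girth.

The factor $\log\Delta$ is necessary for $g\ge4$. The *shadow* of $H$ is the graph joining two vertices when they lie in a common edge.

**Theorem 2.** For all $k\ge3$ and $q\ge2$ there is $C$ with the following property. Let $\Delta\ge2$, and let $H$ be an $n$-vertex $k$-graph of maximum degree at most $\Delta$ whose shadow has chromatic number $\kappa$. Then
$$R(H;q)\le n\,t_{k-1}\big(C(\kappa+\log\Delta)\big).$$
If $H$ has girth at least 4, then $R(H;q)\le n\,t_{k-1}(C\Delta/\log\Delta)$.

Thus forbidding cycles of lengths 2 and 3 lowers the top of the extremal tower from order $\Delta$ to order $\Delta/\log\Delta$. Forbidding longer cycles has no further effect on its order.

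For Steiner systems we obtain the following bounds in terms of the number of vertices.

**Theorem 3.** For every $k\ge3$ there is $c>0$ such that, for all large $n$:

1. some linear $n$-vertex $k$-graph has $R(H;4)\ge t_{k-1}(cn/\log n)$ and $R(H;2)\ge t_{k-2}(cn)$;
2. if $k\ge4$, some $n$-vertex $(k,3)$-system has $R(H;4)\ge t_{k-1}(cn)$ and $R(H;2)\ge t_{k-2}(cn^2)$.

A $(k,3)$-system is a $(k,\ell)$-system for every $\ell\ge3$. So all these classes match both lower bounds in (1) for the *complete* $k$-graph, up to the constant $c$. This answers the two-colour question for $k\ge4$.

Our last result concerns the number of colours. Conlon, Fox and Rödl [6] showed that the 3-graphs called hedgehogs have polynomial Ramsey number for two colours and exponential Ramsey number for four. Dubroff, Girão, Hurley and Yap [10] found larger gaps in higher uniformities. To my knowledge, no family of 3-graphs was known to jump from single to double exponential, which is the gap at issue in (1).

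**Theorem 4.** There is an absolute constant $C$ with the following property. For every $g\ge3$ and all sufficiently large $h$, there is an $h$-vertex 3-graph $H$ of girth at least $g$ such that, with $c=1/(16g)$,
$$2^{h^c}\le R(H;2)\le R(H;3)\le 2^{h^C}\qquad\text{and}\qquad R(H;4)\ge 2^{2^{h^c}}.$$

### Method

The lower bounds use the Erdős–Hajnal stepping-up colouring. The number of maps from $V(H)$ into this colouring is of tower type, far too large for a union bound. We show that each map has a short certificate that it is not monochromatic, and that there are only $e^{O(\Delta n)}$ certificates. A sparse random hypergraph meets them all.

The descent through the levels of the colouring is in the spirit of [2, 4], and the base case follows the weighted argument of [4, 14]. The new ingredient is the "thin" certificate of Section 2, which removes the need for overlapping edges.

## 2. Certificates in the stepping-up colouring

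Fix $b\in\{2,3\}$ and a large integer $m$. Starting from uniformity $b=2$ will give four colours, and starting from $b=3$ will give two.

### The base colouring

Let $c_0=10^{-3}$, and let $X_b$ be a linearly ordered set of size $2^{\lfloor c_0m^{b-1}\rfloor}$. Fix a colouring $\chi_b$ of its $b$-subsets with colours $0,1$ such that every $m$-set has at least a third of its $b$-subsets in each colour. A random colouring works: by Hoeffding's inequality, it fails with probability at most $2|X_b|^m\exp(-\binom mb/18)<1$.

**Lemma 5.** Let $U$ be a nonempty finite set, and let all fibres of $f:U\to X_b$ have size at most $|U|/(4m)$. For each $i\in\{0,1\}$, at least $6^{-4}|U|^b$ of the $b$-subsets of $U$ are mapped injectively to sets of colour $i$.

*Proof.* Let $T$ be the number of such subsets. Sample $2m$ independent uniform points of $U$. The expected number of pairs of samples with equal images is at most $m/2$. So with probability at least $1/2$ there are at least $m$ distinct images, and then at least $\binom mb/3$ of the $b$-sets of samples are of the required kind. Taking expectations gives
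$$(2m)^b\,T/|U|^b\ge\tfrac16\tbinom mb\ge\tfrac16(m/b)^b.\qquad\square$$

### Stepping up

For $j>b$, let $X_j=\{0,1\}^{X_{j-1}}$, ordered lexicographically. Thus
$$|X_k|=t_{k-b+1}(\lfloor c_0m^{b-1}\rfloor).$$
For distinct $x,y\in X_j$, let $\delta(x,y)\in X_{j-1}$ be the first coordinate at which they differ.

A *cylinder* is the set of all strings with a given prefix. Cylinders are intervals, and they form a binary tree under inclusion. We use two standard facts.

* **(D1)** If $x<y<z$, then $\delta(x,y)\ne\delta(y,z)$ and $\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}$.
* **(D2)** If a cylinder contains distinct points $x,y$ but not $z$, then $\delta(x,z)=\delta(y,z)<\delta(x,y)$.

For $x_1<\dots<x_j$ in $X_j$, put $\delta_t=\delta(x_t,x_{t+1})$. Define $\chi_j(x_1,\dots,x_j)$ as follows.

* If $j=3$ and $b=2$, the colour is $\chi_2(\delta_1,\delta_2)$ when $\delta_1<\delta_2$, and $2+\chi_2(\delta_1,\delta_2)$ when $\delta_1>\delta_2$.
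* If $j\ge4$ and $(\delta_t)$ is monotone, the colour is $\chi_{j-1}(\{\delta_1,\dots,\delta_{j-1}\})$.
* If $j\ge4$ and $(\delta_t)$ is not monotone, the colour is $1$ when $\delta_1<\delta_2$, and $0$ when $\delta_1>\delta_2$.

### Tests

Our certificates are two kinds of $j$-graphs on a set $U$, which we call *tests*.

A **thin test of width at most $r$** is given by pairwise disjoint, possibly empty, subsets $P_1,Q_1,\dots,P_r,Q_r,W_1,\dots,W_{j-2}$ of $U$. An edge consists of a pair from some $P_t\times Q_t$, together with one vertex from each $W_s$.

A **thick test** is given by pairwise disjoint subsets $U_0,W_1,\dots,W_{j-b}$ of $U$, a map $f:U_0\to X_b$, and a colour $i'\in\{0,1\}$. An edge consists of a $b$-subset of $U_0$ that $f$ maps injectively to a set of colour $i'$, together with one vertex from each $W_s$.

A test is specified by labelling the vertices and, in the thick case, choosing $i'$. So on an $n$-set there are at most
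$$(2r+j)^n\ \text{ thin tests of width at most } r,\qquad 2(|X_b|+j)^n\ \text{ thick tests}.\tag{2}$$
Neither bound involves $|X_j|$ when $j>b$.

**Lemma 6.** For every $j\ge b$ there are an integer $K_j\ge1$ and a constant $a_j>0$, independent of $m$, with the following property. Let $|U|=u\ge1$, let all fibres of $\varphi:U\to X_j$ have size at most $u/(K_jm)$, and let $i$ be a colour. Then there is a test $T$ on $U$ such that:

* $\varphi$ maps every edge of $T$ injectively to a set whose colour is not $i$;
* either $T$ is thick and $|T|\ge a_ju^j$, or $T$ is thin of width at most $K_jm$ and $|T|\ge a_ju^j/m$.

*Proof.* For $j=b$ this is Lemma 5. Let $j>b$, and set
$$\varepsilon=\frac1{100},\qquad \sigma=\frac{\varepsilon}{8K_{j-1}m},\qquad K_j=\frac{24jK_{j-1}}{\varepsilon}.$$
The *mass* of $S\subseteq X_j$ is $|\varphi^{-1}(S)|$. Every point has mass at most $\sigma u/(3j)$.

Call a cylinder *big* if its mass exceeds $\varepsilon u$. A *cluster* is a maximal cylinder that is not big, and a *core* is a minimal big cylinder. The clusters partition $X_j$. The cores are disjoint, so there are fewer than $1/\varepsilon$ of them. Each core is the union of two clusters. If a cluster is not contained in a core, then its sibling in the binary tree contains a core.

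Call a cluster *light* if its mass is at most $\sigma u$, and *heavy* otherwise.

**Case 1: the light clusters have total mass at least $u/2$.**

The light clusters contained in cores have total mass at most $2\sigma u/\varepsilon\le u/4$. By pigeonhole, there are a core $Z$ and light clusters $\Gamma_1,\dots,\Gamma_r$, of total mass at least $\varepsilon u/8$, which all lie on the same side of $Z$ and whose siblings all contain $Z$.

The parents of these clusters are distinct and nested. Number the clusters so that their parents decrease. Then the sibling of $\Gamma_t$ contains $Z$ and every later cluster. Let $\lambda_t\in X_{j-1}$ be the coordinate separating $\Gamma_t$ from its sibling, so that $\lambda_1<\dots<\lambda_r$.

Choose one point from each of $j-1$ different clusters $\Gamma_t$, and one point from $Z$. Their $\delta$-sequence is monotone and consists of the corresponding $\lambda_t$. Their colour is therefore the $\chi_{j-1}$-colour of these $\lambda_t$. When $j=3$, this equality holds modulo 2.

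Put $U'=\varphi^{-1}(\bigcup_t\Gamma_t)$, and define $\varphi'(v)=\lambda_t$ when $\varphi(v)\in\Gamma_t$. The fibres of $\varphi'$ have size at most $\sigma u\le|U'|/(K_{j-1}m)$. Apply the induction hypothesis to $\varphi'$ with colour $i$, or with $i\bmod 2$ if $j=3$. Add $\varphi^{-1}(Z)$ to the resulting test as one more set $W_s$. Since $|U'|\ge\varepsilon u/8$ and $Z$ has mass greater than $\varepsilon u$, this is the required test, provided $a_j\le\varepsilon(\varepsilon/8)^{j-1}a_{j-1}$.

**Case 2: the heavy clusters have total mass greater than $u/2$.**

Fix a core $Z$. Its mass is at most $2\varepsilon u$, so the heavy clusters on one side of $Z$ have total mass at least $u/5$. Each has mass at most $\varepsilon u$. We can therefore divide them into three consecutive groups whose unions $G_1<G_2<G_3$ each have mass at least $\varepsilon u$.

Because single points have small mass, we can make the following divisions greedily.

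* Each cluster $\Gamma\subseteq G_2$ splits into $P_\Gamma<Q_\Gamma$, each with at least a third of the mass of $\Gamma$.
* Each of $Z$ and $G_3$ splits into any prescribed number, from 1 to $j$, of consecutive pieces of mass at least $\varepsilon u/(2j)$.

There are at most $1/\sigma\le K_jm$ clusters in $G_2$, and
$$\sum_{\Gamma\subseteq G_2}\operatorname{mass}(P_\Gamma)\operatorname{mass}(Q_\Gamma)\ge\sigma\varepsilon u^2/9.\tag{3}$$

We describe two thin tests by listing the images of their edges in increasing order. In both, $(x,y)$ ranges over $\bigcup_\Gamma P_\Gamma\times Q_\Gamma$. Several points taken from $Z$ or from $G_3$ are always taken from consecutive pieces. All inequalities between the $\delta_t$ below follow from (D2).

The first test takes one point of $G_1$, then $x,y$, then $j-3$ points of $G_3$. If $j=3$, then $\delta_1<\delta_2$ and the colour is 0 or 1. If $j\ge4$, then $\delta_1<\delta_2>\delta_3$ and the colour is 1.

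For $j=3$, the second test takes $x,y$ and then a point of $G_3$. Here $\delta_1>\delta_2$, so the colour is 2 or 3. For $j\ge4$, the second test depends on the position of $Z$.

* If $G_3<Z$, take $x,y$, then $j-2$ points of $Z$.
* If $Z<G_1$, take two points of $Z$, then $x,y$, then $j-4$ points of $G_3$.

In both situations $\delta_1>\delta_2<\delta_3$, so the colour is 0.

The two tests use disjoint sets of colours, so one of them avoids $i$. By (3), each has at least $(\sigma\varepsilon u^2/9)(\varepsilon u/(2j))^{j-2}$ edges. This is at least $a_ju^j/m$ for a suitable $a_j>0$. $\square$

## 3. Proofs of Theorems 1 and 3

We identify a hypergraph with its edge set.

**Proposition 7.** For every $k\ge3$ there are $c>0$ and $d_0$ with the following property. Let $d_0\le d\le n^{k-1}$ and $p=d/n^{k-1}$. There is a family $\mathcal T$ of $k$-graphs on $[n]$ such that
$$\sum_{T\in\mathcal T}e^{-p|T|/2}\le2^{-n},\tag{4}$$
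and every $k$-graph $H$ on $[n]$ that shares an edge with each $T\in\mathcal T$ satisfies
$$R(H;4)\ge n\,t_{k-1}\big(c\min\{d/\log d,\,n\}\big),\qquad R(H;2)\ge n\,t_{k-2}\big(c\min\{d,\,n^2\}\big).$$

*Proof.* Choose $K$ and $a$ so that Lemma 6 holds with $j=k$ for both values of $b$. Let $\eta\le1/K$ be small in terms of $a$, and then let $d_0$ be large. Use
$$m=\lfloor\eta\min\{d/\log d,n\}\rfloor\ \text{ for } b=2,\qquad m=\lfloor\eta\min\{\sqrt d,n\}\rfloor\ \text{ for } b=3.$$
In both cases $m$ is large, $m\le\eta d/\log d$, and $m^{b-1}\le\eta d$.

Let $\mathcal T$ consist, for both values of $b$, of all tests on $[n]$ satisfying the size and width conditions of Lemma 6. By (2), for each $b$:

* there are at most $d^n$ thin tests, each with $p|T|/2\ge an(\log d)/(2\eta)$;
* there are at most $2^{2\eta dn}$ thick tests, each with $p|T|/2\ge adn/2$.

This gives (4).

Now replace each point of $X_k$ by $\lfloor n/(Km)\rfloor\ge n/(2Km)$ copies. Colour a $k$-set by the $\chi_k$-colour of its projection if the projection is injective, and by 0 otherwise. A copy of $H$ of colour $i$ gives a map $\varphi:[n]\to X_k$ with fibres of size at most $n/(Km)$. Lemma 6 provides $T\in\mathcal T$ none of whose edges receives colour $i$. This contradicts $H\cap T\ne\emptyset$.

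The colouring has at least $n|X_k|/(2Km)\ge n\,t_{k-b+1}(c_0m^{b-1}/2)$ vertices. Taking $b=2$ and $b=3$ gives the two bounds. $\square$

By (4), these bounds hold for the binomial random $k$-graph with edge probability $p$, with probability at least $1-2^{-n}$. To impose girth and degree conditions we use the local lemma, in the manner of Spencer [17].

We need the following standard form [16, Theorem 1.1]. Consider events determined by independent random variables, and write $A\sim A'$ if they involve a common variable. Suppose that numbers $x_i\in(0,1)$ satisfy
$$\mathbb P(A_i)\le x_i\prod_{j\ne i,\ A_j\sim A_i}(1-x_j)$$
for all $i$. Then with positive probability no $A_i$ occurs. Conditional on this, any event $B$ has probability at most $\mathbb P(B)\prod_{A_j\sim B}(1-x_j)^{-1}$.

**Lemma 8.** In the setting of Proposition 7, let $\mathcal F$ be a family of nonempty $k$-graphs on $[n]$ such that every $k$-set $e$ satisfies
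$$\sum_{F\in\mathcal F:\ e\in F}(2p)^{|F|}\le p/4.\tag{5}$$
Then some $k$-graph on $[n]$ contains no $F\in\mathcal F$ and meets every $T\in\mathcal T$.

*Proof.* Include each $k$-set in $H$ independently with probability $p$. Give the event $F\subseteq H$ the weight $x_F=(2p)^{|F|}$, which is at most $1/4$ by (5). For every $k$-graph $S$, condition (5) gives
$$\prod_{F\cap S\ne\emptyset}(1-x_F)\ge e^{-p|S|/2}.$$
Since $(2p)^{|F|}e^{-p|F|/2}\ge p^{|F|}$, the local lemma applies. Conditional on containing no member of $\mathcal F$, the probability that $H$ misses $T$ is at most $e^{-p|T|}e^{p|T|/2}$. Now apply (4). $\square$

*Proof of Theorem 1.* Put $d=\Delta/(64k^2)$, so that $d\le n$. Let $\mathcal F$ consist of the edge sets of all cycles of length less than $g$, and all sets of $\Delta+1$ edges with a common vertex.

A given $k$-set lies in at most $k^2n^{(k-1)(j-1)-1}$ cycles of length $j$. So cycles contribute to (5) at most
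$$\sum_{j=2}^{g-1}\frac{2pk^2(2d)^{j-1}}{n}\le\frac{4pk^2(2d)^{g-2}}{\Delta^{g-2}}\le\frac p8.$$
The other members of $\mathcal F$ contribute at most $2pk(2d)^\Delta/\Delta!$, which is at most $p/8$ for large $\Delta$. Apply Lemma 8 and Proposition 7. $\square$

*Proof of Theorem 3.* Part 1 is Theorem 1 with $g=3$ and $\Delta=n$. For part 2, put $d=n^2/(16k^3)$, and let $\mathcal F$ consist of all pairs of edges sharing at least three vertices. The sum in (5) is at most $4p^2k^3n^{k-3}=p/4$. Apply Lemma 8 and Proposition 7. $\square$

## 4. Proof of Theorem 2

In this section, constants depend only on $k$ and $q$. Let $K^{(k)}_\kappa(s)$ be the $k$-graph with $\kappa$ parts of size $s$ whose edges are all $k$-sets meeting $k$ different parts.

The first step of the next proof follows Conlon, Fox and Sudakov [8], whose bound for $k=3$ is triple exponential in $\kappa$. Selecting the parts backwards saves one exponential.

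**Lemma 9.** For $\kappa\ge k$ and $s\ge1$, we have $R(K_\kappa^{(k)}(s);q)\le t_{k-1}(C(\kappa+\log s))$.

*Proof.* First let $k=3$, and let $\chi$ be a $q$-colouring of the triples of a set $\Omega_0$. Put $L=q\kappa$, $M=(2q)^L$, $S=sq^L$ and $r=q^{MS}$.

For $j=1,\dots,M$ we choose disjoint sets $V_j,\Omega_j\subseteq\Omega_{j-1}$ with $|V_j|=S$. We require that, for each $x\in V_1\cup\dots\cup V_{j-1}$, all triples $xyz$ with $y\in V_j$ and $z\in\Omega_j$ have the same colour, which we call $c(x,j)$.

To do so, label each pair $yz$ in $\Omega_{j-1}$ by the vector $(\chi(x,y,z))_x$, indexed by these earlier vertices $x$. There are at most $r$ labels. Fix $Y\subseteq\Omega_{j-1}$ of size $rS$. Every other vertex of $\Omega_{j-1}$ is joined to some $S$ vertices of $Y$ by pairs with the same label. There are at most $r\binom{rS}{S}\le(3r)^{S+1}$ choices of a label and an $S$-subset. So, as long as $|\Omega_{j-1}|\ge2rS$, we can arrange that
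$$|\Omega_j|\ge\frac{|\Omega_{j-1}|}{2(3r)^{S+1}}.$$
All $M$ steps can be carried out with $\log|\Omega_0|=O(M^2S^2)=s^22^{O(\kappa)}$.

Now declare all $M$ sets active, and repeat the following operation $L$ times.

1. Remove the active set $V_j$ of largest index, and output it.
2. Shrink each remaining active set by a factor of at most $q$, so that $c(\cdot,j)$ is constant on it.
3. Keep active only those sets on which this constant takes its most popular value. Assign that colour to the output $V_j$.

If $w\ge2$ sets are active, at least $(w-1)/q\ge w/(2q)$ remain active. So all $L$ operations are possible, and every output has at least $s$ vertices. Some $\kappa$ outputs are assigned the same colour. A triple meeting outputs with indices $i<j<l$ has the colour assigned to $V_j$. This proves the case $k=3$.

For larger $k$, use the Erdős–Rado reduction [12]. Every $q$-colouring of the $j$-subsets of an ordered set of size $(2q)^{M^{j-1}}$ has an $M$-subset on which the colour of a $j$-set depends only on its first $j-1$ elements. Apply this for $j=k,\dots,4$. At the cost of $k-3$ exponentials, we obtain a set on which the colour of a $k$-set is determined by a $q$-colouring of its first three elements. A monochromatic $K_\kappa^{(3)}(s)$ in that colouring gives a monochromatic $K_\kappa^{(k)}(s)$. $\square$

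To pass to a bound linear in $n$, we adapt the embedding argument of Draganić and Sudakov [9], using a complete multipartite hypergraph in place of their clique.

*Proof of Theorem 2.* We may assume that $H$ has an edge. Its shadow has maximum degree at most $D=(k-1)\Delta$, so $k\le\kappa\le D+1$. Put $s=D+1$ and $R_0=R(K_\kappa^{(k)}(s);q)$.

Consider a $q$-colouring of the $k$-subsets of $[N]$, where $N\ge\max\{R_0,n\}$. Averaging over $R_0$-subsets shows that some colour class $G$ contains at least $q^{-1}(N/R_0)^{\kappa s}$ labelled copies $W=(W_1,\dots,W_\kappa)$ of $K_\kappa^{(k)}(s)$.

Partition $V(H)$ into classes $1,\dots,\kappa$ that are independent in the shadow, and order the vertices class by class. Let $v$ be in class $c$, and suppose it has $r$ earlier neighbours in the shadow. For $\mathbf y\in[N]^r$, define the *candidate set* $A_v(\mathbf y,W)$ to consist of those $x$ for which every edge containing $v$ becomes an edge of $G$ whenever we replace:

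* the earlier neighbours of $v$ by the corresponding entries of $\mathbf y$;
* $v$ by $x$;
* each later vertex, of class $c'$ say, by an arbitrary vertex of $W_{c'}$.

This set does not depend on $W_c$. It depends on $v$ only through its *type*. The type consists of $c$, $r$, and the link of $v$, with earlier neighbours named by their positions and later neighbours by their classes. The number $\Lambda$ of types is at most $2^{D^{O(1)}}$.

Call $\mathbf y$ *bad* for $W$ and a given type if its candidate set contains $W_c$ and has fewer than $2n$ elements. Let $\beta(W)$ be the sum, over all types, of $(D/n)^r$ times the number of bad tuples. A fixed tuple is bad, for a fixed type, for at most $N^{(\kappa-1)s}(2n)^s$ choices of $W$. Hence
$$\sum_W\beta(W)\le\Lambda\,(DN/n)^D\,N^{(\kappa-1)s}(2n)^s=\Lambda D^D2^s\,\frac nN\,N^{\kappa s}.$$
It follows that some $W$ has $\beta(W)<1$, provided
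$$N>n\cdot q\Lambda D^D2^sR_0^{\kappa s}.\tag{6}$$

Fix such a $W$. Embed the vertices of $H$ in order, maintaining two conditions.

1. Every edge of $H$ becomes an edge of $G$ when its embedded vertices are replaced by their images, and its other vertices by arbitrary vertices of the corresponding parts of $W$.
2. If an unembedded vertex has $r$ earlier neighbours, of which $j$ are embedded, then the list of their images has fewer than $(n/D)^{r-j}$ bad completions.

Both conditions hold initially. When we reach $v$, its list is complete and, by condition 2, is not bad. By condition 1, its candidate set contains $W_c$. So $v$ has at least $2n$ candidates.

Fewer than $n$ candidates have been used. For each of the at most $D$ later neighbours of $v$, fewer than $n/D$ choices would violate condition 2. Some candidate therefore remains, and choosing it preserves both conditions. Thus $G$ contains $H$.

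By Lemma 9, condition (6) can be met with $N\le n\,t_{k-1}(C(\kappa+\log\Delta))$. This proves the first assertion.

If $H$ has girth at least 4, every triangle of its shadow lies inside one edge of $H$. Hence each neighbourhood in the shadow spans at most $\Delta\binom{k-1}2\le kD$ edges. Alon, Krivelevich and Sudakov [1] proved that, for $2\le f\le D^2$, a graph of maximum degree at most $D$ whose neighbourhoods span at most $D^2/f$ edges has chromatic number $O(D/\log f)$. Taking $f=D/k$ gives $\kappa=O(\Delta/\log\Delta)$; for bounded $\Delta$ this is trivial. The second assertion follows. $\square$

## 5. Three colours versus four

Call a 3-graph a *spiked book* if its vertex set has a partition $A\cup B$ with two properties.

* Every edge is either a *book edge* $aa'b$ or a *spike edge* $abb'$, where $a,a'\in A$ and $b,b'\in B$.
* Every vertex of $A$ lies in at most one spike edge.

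The spike edges form a hedgehog-like hypergraph as in [6]. There is no restriction on the book edges.

### 5.1 The upper bound for three colours

**Proposition 10.** Every spiked book $H$ on $h\ge3$ vertices satisfies $R(H;3)\le2^{h^C}$, where $C$ is an absolute constant.

Put $K=h^3$, $L=8K$ and $M=6hKL$. Let $\chi$ be a 3-colouring of the triples of a set $\Omega$.

For disjoint sets $Y',S$ with $Y'\neq\emptyset$ and a colour $\alpha$, define a graph $G_\alpha(Y',S)$ on $S$. A pair $yz$ is an edge if at least $|Y'|/h^2$ vertices $x\in Y'$ satisfy $\chi(x,y,z)=\alpha$.

A *lock* $(Y,S,c)$ consists of disjoint sets $Y,S$ with $1\le|Y|\le K^2$, and a colour $c$, with the following property. For each $\alpha\ne c$, the set $Y$ has a partition into at most $K$ nonempty parts $Y'$ such that no $G_\alpha(Y',S)$ contains a clique of order $L$. The partition may depend on $\alpha$.

The point of this definition is that a lock remains a lock however much $S$ is shrunk.

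**Lemma 11.** Let $N_0\ge1$. Suppose that every $R\subseteq\Omega$ with $|R|\ge N_0$ contains a lock $(Y,S,c)$ with $|S|\ge|R|/N_0$. If $|\Omega|\ge(3^{M^2K^4}N_0)^M$, then there is a monochromatic $K_h^{(3)}$.

*Proof.* Start with $R_0=\Omega$. For $j=1,\dots,M$, take such a lock $(Y_j,S_j,c_j)$ in $R_{j-1}$. Then choose $R_j\subseteq S_j$ so that, for each pair $xy$ in $Y_1\cup\dots\cup Y_j$, the colour $\chi(x,y,z)$ is the same for all $z\in R_j$. We can arrange that $|R_j|\ge3^{-M^2K^4}|S_j|$, so all $M$ steps are possible.

For $x\in Y_i$ and $y\in Y_j$ with $i<j$, write $c(x,y)$ for this common colour. Then $\chi(x,y,z)=c(x,y)$ whenever $z\in Y_l$ and $l>j$.

Say that $j>i$ is *bad for $i$* if there are $y\in Y_j$, a colour $\alpha\ne c_i$, and a part $Y'$ of the corresponding partition of $Y_i$, such that $c(x,y)=\alpha$ for at least $|Y'|/h^2$ vertices $x\in Y'$.

For fixed $i,\alpha,Y'$, witnesses $y$ from different sets $Y_j$ form a clique in $G_\alpha(Y',S_i)$. Hence at most $2K(L-1)$ indices are bad for $i$.

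At least $2hKL$ indices $i$ have the same colour $c_i=c$. Choosing greedily in increasing order, we find $h$ of them with none bad for another. Pick independent uniform vertices $x_i\in Y_i$ for these indices. For chosen $i<j$, the probability that $c(x_i,x_j)\ne c$ is less than $2/h^2$. By a union bound, some choice has $c(x_i,x_j)=c$ for all pairs. These $h$ vertices form a monochromatic clique. $\square$

In an edge-coloured complete graph, a *double pattern* consists of $K$ disjoint $K$-sets and two distinct colours $\alpha,\beta$. All pairs inside the sets have colour $\alpha$, and all pairs between different sets have colour $\beta$.

**Lemma 12.** Let $N_1=24L\cdot2^{6K(L+3)}$. Every 3-colouring of the pairs of a set $R$ with $|R|\ge N_1$ contains either a double pattern, or a set of size at least $|R|/N_1$ on which two of the colours have no clique of order $L$.

*Proof.* Suppose the second outcome fails. We perform $6K$ steps, each shrinking the current set by a factor of at most $2^{L+3}$. Its size $r$ therefore always satisfies $r\ge24L|R|/N_1\ge24L$.

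In the current set there are a colour $\beta$ and at least $r/3$ vertices of $\beta$-degree at least $(r-1)/3$. As the second outcome fails, these vertices contain a clique $Y$ of order $L$ in some colour $\alpha\ne\beta$.

Each vertex of $Y$ has at least $r/4$ neighbours in colour $\beta$ in the current set outside $Y$. Hence at least $r/8$ of those outside vertices have at least $L/8=K$ neighbours in colour $\beta$ in $Y$. Some $K$-subset of $Y$ therefore has at least $r/2^{L+3}$ common neighbours in colour $\beta$. Record this subset and the pair $(\alpha,\beta)$, and continue inside these common neighbours.

Among the $6K$ steps, some $K$ have the same pair $(\alpha,\beta)$. Their recorded subsets form a double pattern. $\square$

*Proof of Proposition 10.* Suppose that $\chi$ has no monochromatic $H$, and hence no monochromatic $K_h^{(3)}$. The *link* of a vertex $z$ colours each pair $xy$ by $\chi(x,y,z)$. Put
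$$N_2=(3^{M^2K^4}\cdot2N_1)^M,\qquad N_3=6N_2^{K^2+1}.$$

We first show that every $N_2$-set contains a vertex together with a double pattern in its link. Suppose that some $N_2$-set does not. In any subset $R$ of it with $|R|\ge2N_1$, choose $z\in R$ and apply Lemma 12 to the link of $z$ on $R\setminus\{z\}$. The second outcome must hold, and it gives a lock $(\{z\},S,c)$ with $|S|\ge|R|/(2N_1)$. Lemma 11 then gives a monochromatic $K_h^{(3)}$, a contradiction.

Now let $R\subseteq\Omega$ have size $r\ge N_3$. By averaging over its $N_2$-subsets, $R$ contains at least $(r/N_2)^{K^2+1}$ configurations consisting of a vertex and a double pattern in its link. There are at most $6r^{K^2}$ possible double patterns. So a single double pattern, with vertex set $Y$ and colours $\alpha,\beta$, lies in the link of every vertex of a set $S\subseteq R\setminus Y$ with $|S|\ge r/N_3$.

We claim that $(Y,S,c)$ is a lock, where $c$ is the third colour. For $\alpha$, partition $Y$ into the $K$ sets of the pattern. For $\beta$, partition it into $K$ transversals of these sets. In either case, writing $\gamma$ for the colour in question, each part $Y'$ has size $K$ and satisfies
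$$\chi(x,x',z)=\gamma\qquad\text{for all distinct }x,x'\in Y'\text{ and all }z\in S.\tag{7}$$

Suppose that $G_\gamma(Y',S)$ contains a clique of order $h$. Embed $B$ in this clique. Each pair in the clique forms a triple of colour $\gamma$ with at least $K/h^2=h$ vertices of $Y'$. Each vertex of $A$ lies in at most one spike edge, so we can embed $A$ greedily in $Y'$ with all spike edges of colour $\gamma$. By (7), all book edges also have colour $\gamma$. This is a monochromatic $H$, a contradiction. Since $L\ge h$, the claim follows.

Lemma 11, applied with $N_0=N_3$, now gives $|\Omega|<(3^{M^2K^4}N_3)^M$. The logarithm of this bound is at most a fixed polynomial in $h$. $\square$

### 5.2 The lower bound for four colours

We use the four-colouring $\chi=\chi_3$ of $X=X_3$ from Section 2, with $b=2$ and $m$ large in terms of $g$. Flipping all bits reverses the order and preserves $\delta$, so it interchanges colours $i$ and $i+2$. It therefore suffices to exclude copies of colour $i\in\{0,1\}$. We need two observations.

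**(O1)** If $i\in\{0,1\}$, $|Y|\ge m$, and every point of $Y$ precedes $z$, then at least $|Y|^2/m^2$ pairs $xy$ in $Y$ satisfy $\chi(x,y,z)\ne i$.

Indeed, suppose $x<y<z$ has colour $i$. By (D1), $\delta(x,z)=\delta(x,y)<\delta(y,z)$, and the pair $\{\delta(x,z),\delta(y,z)\}$ has $\chi_2$-colour $i$. Since $\chi_2$ has no monochromatic $m$-set, every $m$-subset of $Y$ contains a pair with $\chi(x,y,z)\ne i$. Averaging gives at least $\binom{|Y|}2/\binom m2\ge|Y|^2/m^2$ such pairs.

**(O2)** The injections from a fixed $w$-set into $X$ induce at most $w!\,|X_2|^w$ different colourings of its triples.

Indeed, by (D1), the colouring is determined by the order of the images and the values of $\delta$ on consecutive images. If $w$ is bounded by a fixed polynomial in $m$, this number is at most $e^{2mw}$ for large $m$.

*Proof of Theorem 4.* Put
$$n=m^{14g},\qquad |B|=n,\qquad |A|=m^4n,\qquad p=m^6/n^2,$$
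and let $v=|A|+|B|\le2m^4n$. Form a random spiked book $H_0$ as follows. Each $a\in A$ chooses a uniformly random pair $\pi(a)$ in $B$, and we include the spike edge $\{a\}\cup\pi(a)$. Each triple $aa'b$ is included with probability $p$. All choices are independent.

With probability tending to 1 as $m\to\infty$, the following four properties hold.

**(a)** For every injection $A\cup B\to X$ and every $i\in\{0,1\}$, if at least $n^3$ triples $aa'b$ have colour different from $i$, then at least $n$ of these triples are edges.

The expected number of such edges is at least $m^6n$. By Chernoff's inequality and (O2), the failure probability is at most $2e^{4m^5n}e^{-m^6n/8}$.

**(b)** Take any $B'\subseteq B$, any injection $\psi:B\cup\{*\}\to X$, and any $i\in\{0,1\}$. Let $P$ be the set of pairs $bb'$ in $B'$ with $\chi(\psi(b),\psi(b'),\psi(*))\ne i$. If $|P|\ge n^2/(4m^2)$, then at least $m^2n/4$ vertices $a$ have $\pi(a)\in P$.

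The expected number of such vertices is at least $m^2n/2$. So the failure probability is at most $2^{n+1}e^{2m(n+1)}e^{-m^2n/16}$.

**(c)** There are fewer than $n$ cycles of length less than $g$.

Any $j$ distinct triples are all present with probability at most $p^j$. The expected number of these cycles is therefore at most $\sum_{j=2}^{g-1}(v^2p)^j\le g(4m^{14})^{g-1}=o(n)$.

**(d)** There are at least $m^{14}n/3$ edges.

This follows from Chernoff's inequality, since the expected number of book edges is $(1/2-o(1))m^{14}n$.

Fix $H_0$ with these properties.

**Claim.** For every injection $A\cup B\to X$ and every $i\in\{0,1\}$, at least $n$ edges of $H_0$ have colour different from $i$.

Identify vertices with their images, and call a triple *wrong* if its colour is not $i$. By (a), we may assume that fewer than $n^3$ triples $aa'b$ are wrong. Let $B'$ consist of the vertices of $B$ lying in at most $2n^2$ of them. Then $|B'|\ge n/2$. Put $b^*=\max B'$.

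By (O1), at most $2mn$ vertices of $A$ precede $b^*$. Let $A_+$ be the set of the remaining vertices of $A$. Partition $A_+$ according to the value of $\delta(b^*,a)$, and let $A'$ be a largest class.

If $a<a'$ lie in different classes, then (D1) gives $\delta(b^*,a)>\delta(a,a')$, so $b^*aa'$ is wrong. Hence
$$\tfrac12|A_+|\,|A_+\setminus A'|\le2n^2.$$
As $|A_+|\ge m^4n/2$, we get $|A_+\setminus A'|\le n$, and so $|A\setminus A'|\le3mn$.

By (D1), for each $b\in B'$ the value $\delta(b,a)$ is the same for all $a\in A'$. So, for $b,b'\in B'$, the colour $\chi(b,b',a)$ does not depend on $a\in A'$. Let $P$ be the set of pairs in $B'$ for which this colour is not $i$.

By (O1), $|P|\ge n^2/(4m^2)$. Apply (b), with $*$ mapped to a vertex of $A'$. At least $m^2n/4-3mn\ge n$ vertices $a\in A'$ have $\pi(a)\in P$. Their spike edges are wrong, which proves the claim.

Delete one edge from each cycle of length less than $g$, and call the resulting spiked book $H$. It has girth at least $g$. Fewer than $n$ edges were deleted, so the claim gives
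$$R(H;4)>|X|=t_2(\lfloor c_0m\rfloor).$$

Also, $H$ has at least $m^{14}n/4>mv+1$ edges. A random two-colouring on $2^m$ points therefore contains fewer than one monochromatic copy of $H$ in expectation. Hence $R(H;2)>2^m$.

Given a large $h$, choose the largest $m$ with $(m^4+1)m^{14g}\le h$, and add isolated vertices to $H$ until it has $h$ vertices. Since $14g+4<16g$, we have $h^{1/(16g)}=o(m)$. This gives both lower bounds. Proposition 10 gives the upper bound. $\square$

## 6. What remains open

For linear $k$-graphs on $n$ vertices, the top of the extremal four-colour tower lies between $cn/\log n$ and $Cn$. Theorem 2 does not close this gap, because the shadow of a Steiner system is complete. The lower bound does extend to full Steiner triple systems, since every partial system of order $u$ embeds in a full one of each admissible order at least $2u+1$ [5].

The two-colour problem for cliques is not resolved here. Theorem 4 shows that a double exponential four-colour Ramsey number does not by itself imply one for two or three colours. It would be interesting to decide whether every linear 3-graph on $n$ vertices satisfies $R(H;2)\le2^{2^{n^{o(1)}}}$.
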